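\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{\bf Exact range of Kaluza-Klein graviton mass ratios for generalized Randall-Sundrum solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The two-brane scenario with one warped extra dimension is considered
for an arbitrary warp function $\sigma(y)$ allowed by the null energy
condition in the bulk. It is proved that the masses of the
Kaluza-Klein gravitons obey $m_p/m_n < x_2/x_1 \simeq 1.831$ for
$n < p \leqslant 3n/2$, where $x_1$ and $x_2$ are the first two
positive zeros of the Bessel function $J_1$. In particular, this holds
for all neighboring masses starting from $m_3/m_2$, for which the best
general bound known was 2. Every value between 1 and $x_2/x_1$ is
realized, and the range of $p$ cannot be enlarged. The upper limit is
approached by a chain of Randall-Sundrum throats.
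\end{abstract}

\section{Introduction}

In the Randall-Sundrum (RS) model \cite{RS} two branes bound a slice
of AdS$_5$. Its main signature is a tower of massive spin-2 states,
the Kaluza-Klein (KK) gravitons \cite{DHR}. The background metric has
the form
\begin{equation}\label{metric}
ds^2 = e^{-2\sigma(y)} \, \eta_{\mu\nu} \, dx^\mu dx^\nu - dy^2 \;,
\end{equation}
where $0 \leqslant y \leqslant \pi r_c$ is the coordinate on the
orbifold $S^1\!/Z_2$.

Kisselev \cite{Kisselev} wrote the RS warp function in a form which
treats both branes alike and contains a constant $C$, and he studied
how the graviton spectrum changes with $C$. Between the branes his
solution is $\sigma = \kappa y - C$. For $\kappa \pi r_c \gg 1$ it
gives
\begin{equation}\label{RS_masses}
m_n \simeq x_n \kappa \, e^{C - \kappa \pi r_c} \;,
\end{equation}
where $x_n$ are the positive zeros of $J_1(x)$. Thus, $C$ moves the
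tower as a whole. The \emph{ratios} of the masses can be changed by
bulk matter, such as the scalar field which stabilizes the size of the
extra dimension \cite{GW,DFGK}. One may then ask how far these ratios
can be moved by the most general warp function.

The best general bound on neighboring masses known to us is
\begin{equation}\label{old_bound}
m_{n+1} \leqslant 2 m_n \;.
\end{equation}
Bonifacio and Hinterbichler \cite{BH} derived it from sum rules for
the scattering of massive gravitons. For the metric \eqref{metric} it
also follows from a theorem of Ashbaugh and Benguria \cite{AB}: the
Dirichlet eigenvalues of a one-dimensional Schr\"odinger operator with
a non-negative potential obey
$\lambda_p/\lambda_n \leqslant \lceil p/n \rceil^2$. In that class of
operators the factor 2 in \eqref{old_bound} is optimal for every $n$.
Stronger bounds are known for single-well potentials \cite{HK}, but the
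graviton potential need not have this shape. Bounds for general warped
compactifications were obtained in \cite{DDMT}. The recent papers
\cite{MV,BBH,DMQS} bound the masses of scalars in terms of the graviton
masses.

In the present paper we find the exact answer for all neighboring
levels. Put
\begin{equation}\label{gamma}
\gamma = \frac{x_2}{x_1} \simeq 1.8309 \;.
\end{equation}
We consider all warp functions of class $C^2$ on $[0,\pi r_c]$ which
obey the null energy condition, with brane tensions of any sign, and
prove the following:
\begin{itemize}
\item[(i)] for every such function
\begin{equation}\label{main}
1 < \frac{m_p}{m_n} < \gamma \;, \qquad n < p \leqslant \frac{3n}{2} \;,
\end{equation}
so that $m_{n+1} < \gamma m_n$ for all $n \geqslant 2$;
\item[(ii)] for each such pair $(n,p)$, every number in the interval
$(1,\gamma)$ is the ratio $m_p/m_n$ for some warp function;
\item[(iii)] for each pair with $p > 3n/2$, there is a warp function
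with $m_p/m_n > \gamma$.
\end{itemize}
For the remaining neighboring pair, $m_2/m_1$, the bound
\eqref{old_bound} is saturated by the flat orbifold.

The use of Pr\"ufer angles and the splitting into nodal intervals
follow \cite{AB}. The use of partial fractions for ratios of Bessel
functions is in the spirit of \cite{AB2}. The main new element is a
comparison function which interpolates between the flat and the AdS
solutions.

In Section~\ref{sec:2} the general warp function and its graviton
modes are described. Property (i) is derived in Section~\ref{sec:3}.
Properties (ii) and (iii) are proved in Section~\ref{sec:4}, where
their consequences are also discussed.

\section{General warp function and KK gravitons}
\label{sec:2}

We take the gravitational Lagrangian $2\bar{M}_5^3 \mathcal{R}$, with
minimally coupled bulk matter and no curvature terms on the branes.
Four-dimensional Poincar\'e invariance leaves two components of the
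bulk energy-momentum tensor, the energy density $\varepsilon$ and the
pressure $P$ along $y$. Between the branes the Einstein equations are%
\footnote{A subscript $y$, $x$, $\tau$ or $\zeta$ denotes a derivative
with respect to this variable. The prime is reserved for the conformal
coordinate $z$.}
\begin{equation}\label{Einstein}
6 \sigma_y^2 = \frac{P}{4\bar{M}_5^3} \;, \qquad
3 \sigma_{yy} = \frac{\varepsilon + P}{4\bar{M}_5^3} \;.
\end{equation}
The junction conditions give the brane tensions%
\footnote{For $\sigma = \kappa y - C$, continued as an even periodic
function, $\sigma_y$ jumps by $\pm 2\kappa$. The tensions are therefore
those of \cite{RS}, and not half of them as stated in \cite{Kisselev}.
The graviton equation below does not contain the tensions.}
$\Lambda_1 = 24 \bar{M}_5^3 \sigma_y(0)$ and
$\Lambda_2 = -24 \bar{M}_5^3 \sigma_y(\pi r_c)$.

The null energy condition, $\varepsilon + P \geqslant 0$, means that
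$\sigma(y)$ is convex \cite{FGPW}. Conversely, any smooth function with
$\sigma_{yy} > 0$ is a solution for one canonical scalar field $\Phi$
with suitable bulk and brane potentials \cite{DFGK}. The field and its
bulk potential are fixed by
\begin{equation}\label{scalar}
\Phi_y^2 = 12 \bar{M}_5^3 \sigma_{yy} \;, \qquad
V(\Phi(y)) = 6 \bar{M}_5^3 \, (\sigma_{yy} - 4\sigma_y^2) \;.
\end{equation}

Let us introduce the coordinate $z \in [0,L]$ by $dz = e^{\sigma} dy$,
and define
\begin{equation}\label{uhq}
u = e^{\sigma} \;, \qquad h = \frac{u'}{u} \;, \qquad
q = \frac{u''}{u} \;.
\end{equation}
Since $u' = \sigma_y$, the allowed warp functions correspond exactly to
the positive \emph{convex} functions $u(z)$. We have
\begin{equation}\label{NEC}
h' = q - h^2 \;, \qquad q \geqslant 0 \;.
\end{equation}
The flat orbifold has constant $u$, and the RS solution has linear $u$.

The graviton wave functions satisfy \cite{CEHS}
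\begin{equation}\label{psi_eq}
(u^{-3} \psi')' + m^2 u^{-3} \psi = 0 \;, \qquad
\psi'(0) = \psi'(L) = 0 \;.
\end{equation}
The substitution $\chi = u^{-3}\psi'$, with the inverse
$\psi = -u^3\chi'/m^2$, removes the zero mode. The masses
$0 < m_1 < m_2 < \ldots$ are then the values of $k>0$ for which
\begin{equation}\label{chi_eq}
(u^3 \chi')' + k^2 u^3 \chi = 0
\end{equation}
has a non-zero solution with $\chi(0) = \chi(L) = 0$. The shift
$\sigma \rightarrow \sigma - C$ multiplies $u$ and $z$ by $e^{-C}$ and
all the masses by $e^{C}$. So $C$ drops out of the mass ratios for any
warp function.

We will use two Riccati forms of eq.~\eqref{chi_eq}. For
$v = \chi'/\chi$ and $W = v + 3h/2$,
\begin{align}
v' &= -k^2 - v^2 - 3hv \;, \label{v_eq} \\
W' &= U - k^2 - W^2 \;, \qquad
U = \frac{3}{2} \, q + \frac{3}{4} \, h^2 \;. \label{W_eq}
\end{align}
Here $U$ is the Schr\"odinger potential for $u^{3/2}\chi$. The
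inequality $U \geqslant 0$ alone gives only \eqref{old_bound}.

\section{Bound on the mass ratios}
\label{sec:3}

The bound \eqref{main} is a consequence of the following statement
about one interval.

\medskip
\noindent\textbf{Lemma.} \emph{Let $u$ be a positive convex function of
class $C^2$ on $[0,\ell]$. Suppose that eq.~\eqref{chi_eq} with $k=1$
has a solution $\chi$ which vanishes at both ends and is positive
between them. Let $\tilde\chi$ be the solution with $k = \gamma$,
$\tilde\chi(0) = 1$ and $\tilde\chi'(0) = 0$. Then $\tilde\chi$ has at
least two zeros in $(0,\ell)$.}
\medskip

We first derive two inequalities for Bessel functions, then prove the
lemma, and finally deduce \eqref{main}.

\subsection*{Two inequalities for Bessel functions}

We need the tabulated values $x_1 \simeq 3.8317$, $x_2 \simeq 7.0156$,
and $\bar{x} \simeq 5.1356$ for the first positive zero of $J_2$
\cite{Watson}. They show that $9/5 < \gamma < 2$ and
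$\bar{x} - \pi > \gamma$. The ratio $R = J_2/J_1$ obeys \cite{Watson}
\begin{equation}\label{R}
R(x) = \sum_{n=1}^\infty \frac{2x}{x_n^2 - x^2} \;, \qquad
R_x = 1 + R^2 - \frac{3R}{x} \;.
\end{equation}
It increases between its poles. For $0<x<x_1$ it is the sum of a power
series with positive coefficients,
\begin{equation}\label{R_series}
R(x) = \frac{x}{4} + \frac{x^3}{96} + \frac{x^5}{1536} + \ldots
\;\leqslant\; \frac{x/4}{1 - x^2/x_1^2} \;.
\end{equation}
The last inequality follows from \eqref{R} and
$\sum_n 2/x_n^2 = 1/4$.

Define the continuous phase $\varphi(x)$ by $\tan\varphi = R$ and
$\varphi(0) = 0$. It takes the values $\pi/2$, $\pi$, $3\pi/2$ at
$x_1$, $\bar{x}$, $x_2$, and
\begin{equation}\label{phi_eq}
\varphi_x = 1 - \frac{3}{2x} \sin 2\varphi > 0 \;.
\end{equation}
Hence the relation
\begin{equation}\label{tau_def}
\gamma\zeta = \varphi(\gamma\tau)
\end{equation}
is a smooth one-to-one correspondence between $\tau \in [0,x_1]$ and
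$\zeta \in [0, 3\pi/(2\gamma)]$. Put
\begin{equation}\label{acmu}
a = \cot\zeta \;, \qquad
c = \frac{3}{2\gamma} \sin 2\gamma\zeta \;, \qquad
\mu = \tau \, [a + R(\tau)] \;.
\end{equation}
Then $\zeta_\tau = 1 - c/\tau > 0$. The first inequality is
\begin{equation}\label{ineq_mu}
\mu > \frac{9}{4} \qquad (0 < \tau < x_1) \;.
\end{equation}
There are two cases to consider.
\begin{itemize}
\item $\gamma\tau \leqslant x_1$.

Let $b = \pi/(2x_1)$, so that $b < 1/2$. The first term of the partial
fraction expansion of the tangent gives, for $0<x<x_1$,
\[
\tan bx \geqslant \frac{4}{\pi x_1} \, \frac{x}{1 - x^2/x_1^2} > R(x) \;.
\]
Therefore $\varphi(x) \leqslant bx$ on $[0,x_1]$, and
$\zeta \leqslant b\tau < \pi/2$. Using
$\theta\cot\theta \geqslant \cos\theta \geqslant 1 - \theta^2/2$ on
$(0,\pi/2)$ and $R(\tau) \geqslant \tau/4$, we get
\[
\mu \geqslant \frac{1}{b} + \left( \frac{1}{4} - \frac{b}{2} \right)
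\tau^2 > \frac{2x_1}{\pi} > \frac{9}{4} \;.
\]

\item $x_1 < \gamma\tau < x_2$.

By \eqref{phi_eq}, the maximum of $\varphi(x) - x$ on $[x_1,x_2]$ is at
$\bar{x}$. So
\[
\zeta \leqslant \tau - (\bar{x} - \pi)/\gamma < \tau - 1 \;.
\]
Define $\beta(\tau) \in (0,\pi)$ on $(0,x_1)$ by
$\cot\beta = 9/(4\tau) - R(\tau)$. From \eqref{R},
\[
\beta_\tau - 1 = \frac{3\sin^2\!\beta}{2\tau^2}
\left[ \tau R(\tau) - \frac{15}{8} \right] .
\]
Thus $\beta - \tau$ is minimal at the unique point $\tau_*$ where
$\tau R = 15/8$. Equation \eqref{R_series} gives $R(1) < 1$, and its
first three terms give $\tau R > 1.9$ at $\tau = 2.4$. Hence
$1 < \tau_* < 2.4$. Since $\cot\beta(\tau_*) = 3/(8\tau_*)$,
\[
\beta - \tau \geqslant \frac{\pi}{2} - \frac{3}{8\tau_*} - \tau_*
> \frac{\pi}{2} - 2.55625 > -1 \;.
\]
We obtain $0 < \zeta < \beta < \pi$. So $a > \cot\beta$, which is
\eqref{ineq_mu}.
\end{itemize}

Inequality \eqref{ineq_mu} will be used as follows. Differentiating
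\eqref{acmu} with the help of \eqref{R}, and substituting
$R = \mu/\tau - a$, we find
\begin{equation}\label{mu_eq}
\left( 1 - \frac{c}{\tau} \right) \mu_\zeta
= c\,(1 + a^2) + (3 - 2\mu)\,a + \frac{\mu(\mu - 2)}{\tau} \;.
\end{equation}
For $B = \mu(\mu - 2) + c\mu_\zeta$, this gives two identities,
\begin{align}
c\,(1 + a^2) + (3 - 2\mu)\,a - \mu_\zeta &= - \frac{B}{\tau} \;,
\label{B_1} \\
\left( \mu - \frac{3}{2} - ca \right)^{\!2} + c^2 + \mu - \frac{9}{4}
&= \left( 1 - \frac{c}{\tau} \right) B \;. \label{B_2}
\end{align}
It follows from \eqref{ineq_mu} and \eqref{B_2} that $B > 0$.

The second inequality concerns the functions
\begin{equation}\label{S_Pi}
S(x) = \frac{3}{2x} - R(x) \;, \qquad \Pi(x) = -x^2 S_x \;.
\end{equation}
Here $S$ is the logarithmic derivative of $\sqrt{x}\,J_1(x)$, so
$S_x = 3/(4x^2) - 1 - S^2$. From \eqref{R},
\[
\Pi(x) = \frac{3}{2} + \sum_{n=1}^\infty f\!\left( \frac{x}{x_n} \right) ,
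\qquad f(r) = \frac{2r^2(1 + r^2)}{(1 - r^2)^2} \;.
\]
The function $f$ is non-negative, and it increases on $[0,1)$. The
spacings $x_{n+1} - x_n$ decrease, by Sturm's comparison theorem
applied to the equation for $\sqrt{x}\,J_1$. Therefore
$x_{n+1}/x_n \leqslant \gamma$, and for $0 < t < x_1$ we have
$t/x_n \leqslant \gamma t/x_{n+1} < 1$. Comparing term $n+1$ in
$\Pi(\gamma t)$ with term $n$ in $\Pi(t)$, we get
\begin{equation}\label{ineq_Pi}
\Pi(\gamma t) \geqslant \Pi(t) > 0 \qquad (0 < t < x_1) \;,
\end{equation}
where the left-hand side is $+\infty$ at $\gamma t = x_1$.

\subsection*{Proof of the lemma}

Let $v, W$ refer to $\chi$, and $\tilde{v}, \tilde{W}$ to
$\tilde\chi$. Introduce the continuous angle $\zeta(z)$ by
$\tilde{v} = -\gamma\tan\gamma\zeta$ and $\zeta(0) = 0$. Equation
\eqref{v_eq} becomes
\begin{equation}\label{zeta_eq}
\zeta' = 1 - hc \;,
\end{equation}
with $c$ given by \eqref{acmu}. Multiples of $\pi/(2\gamma)$ can be
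crossed only upwards, and the first two zeros of $\tilde\chi$
correspond to $\gamma\zeta = \pi/2$ and $3\pi/2$.

Suppose that the lemma is false. Then $0 < \gamma\zeta < 3\pi/2$ on
$(0,\ell)$, and \eqref{tau_def} defines $\tau(z) \in (0,x_1)$, with
$\tilde{v} = -\gamma R(\gamma\tau)$. Put $s = h\tau$. From \eqref{NEC}
and \eqref{zeta_eq},
\begin{equation}\label{s_eq}
\tau' = \frac{\tau(1 - hc)}{\tau - c} \;, \qquad
s' = q\tau + \frac{s(1 - s)}{\tau - c} \;.
\end{equation}
Since $q \geqslant 0$, each of the inequalities $s \geqslant 0$ and
$s \geqslant 1$ persists once it holds. Note also that $s \rightarrow 0$
as $z \rightarrow 0$. So there are points
$0 \leqslant z_1 \leqslant z_2 \leqslant \ell$ such that $s < 0$ on
$(0,z_1)$, $0 \leqslant s < 1$ on $(z_1,z_2)$, and $s \geqslant 1$ on
$(z_2,\ell)$. We pass through these regions in turn.

\medskip
\noindent\emph{Region $s<0$.} Assume $z_1 > 0$. We will show that
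\begin{equation}\label{step_1}
z_1 < \ell \;, \qquad v(z_1) \geqslant \cot\zeta(z_1) \;.
\end{equation}
Write $W = \cot\alpha$, where $\alpha(0) = 0$ and $\alpha(\ell) = \pi$.
By \eqref{W_eq}, $\alpha' = 1 - U\sin^2\!\alpha$, so
$\alpha \leqslant z$. As long as $\gamma\zeta \leqslant \pi/2$, we have
$hc \leqslant 0$ in this region, and hence
$\zeta \geqslant z \geqslant \alpha$.

If $\gamma\zeta$ reaches $\pi/2$ at a point $z_0 < z_1$, we continue
with the angle $\xi$ defined by $\tilde{W} = -\gamma\tan\gamma\xi$ and
$\xi(z_0) = \zeta(z_0)$. It obeys
\begin{equation}\label{xi_eq}
\xi' = 1 - \frac{U}{\gamma^2} \cos^2\!\gamma\xi \;.
\end{equation}
On $[z_0,z_1]$ we have $\pi/2 \leqslant \gamma\xi \leqslant 3\pi/2$,
because $\tilde\chi$ has no second zero before $\ell$. In particular,
$\pi/4 < \xi < 5\pi/6$. In this range
\[
|\cos\gamma\xi| \leqslant \gamma\sin\xi \;.
\]
Indeed, for $\xi \leqslant 3\pi/4$ the right-hand side exceeds 1. For
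$\xi \geqslant 3\pi/4$ it exceeds $\gamma/2$, while
$|\cos\gamma\xi| \leqslant 3\pi/2 - \gamma\xi < \gamma\pi/12$. Thus
$\xi' \geqslant 1 - U\sin^2\!\xi$, and the comparison theorem for
first-order equations gives $\alpha \leqslant \xi$ on $[z_0,z_1]$.

In both cases $\alpha(z_1) < \pi$, so $z_1 < \ell$ and $h(z_1) = 0$. At
this point $W = v$, and in the second case $\xi = \zeta$. This proves
\eqref{step_1}.

\medskip
\noindent\emph{Region $0 \leqslant s<1$.} We compare $v$ with
\begin{equation}\label{F}
F = (1 - s)\cot\zeta - sR(\tau) = a - h\mu \;.
\end{equation}
For a given $\tilde{v}$, this function interpolates between the value
of $v$ for the flat interval ($s = 0$) and its value for an infinitely
warped AdS throat ($s = 1$). By \eqref{NEC} and \eqref{zeta_eq},
\begin{align*}
F' + 1 + F^2 + 3hF = {}& -q\mu
+ h \, [\, c\,(1 + a^2) + (3 - 2\mu)\,a - \mu_\zeta \,] \\
&+ h^2 \, [\, \mu(\mu - 2) + c\mu_\zeta \,] \;.
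\end{align*}
Using \eqref{v_eq} and \eqref{B_1}, we obtain for $D = v - F$
\begin{equation}\label{D_eq}
D' + (v + F + 3h)\,D = q\mu + \frac{h(1 - s)}{\tau}\,B \geqslant 0 \;.
\end{equation}
Hence $ED$ is non-decreasing, where
$E = \exp \int^z (v + F + 3h)\,dz$.

If $z_1 > 0$, then $D(z_1) \geqslant 0$ by \eqref{step_1}. If
$z_1 = 0$, then both $v$ and $F$ are equal to $1/z + O(1)$ near $z=0$,
so $ED = O(z^2)$. In either case $D \geqslant 0$ on $(z_1,z_2)$.

Let us show that $z_2 < \ell$. Otherwise, near $z = \ell$,
\begin{equation}\label{sandwich}
-R(\tau) \leqslant F \leqslant v = -\frac{1}{\ell - z} + O(1) \;,
\end{equation}
where the first inequality holds because $F + R = (1 - s)\mu/\tau$. This
forces $\tau(\ell) = x_1$, that is, $\tilde\chi(\ell) = 0$. By \eqref{R},
$\gamma R(\gamma\tau) - R(\tau)$ is bounded as $\tau \rightarrow x_1$.
Therefore
\[
-R(\tau) = \tilde{v} + O(1) = -\frac{1}{\ell - z} + O(1) \;.
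\]
Now \eqref{sandwich} gives $D = O(1)$ and $E = O((\ell - z)^2)$. The
non-negative, non-decreasing function $ED$ tends to zero, so it
vanishes identically. Then \eqref{D_eq} and $B>0$ imply $h = 0$ on
$(z_1,\ell)$. But in this case $F = \cot\zeta$ is bounded near $\ell$,
in contradiction with \eqref{sandwich}.

So $z_2 < \ell$ and $s(z_2) = 1$. Just before $z_2$ the right-hand side
of \eqref{D_eq} is strictly positive, and therefore
\begin{equation}\label{step_2}
D(z_2) = v(z_2) + R(\tau(z_2)) > 0 \;.
\end{equation}

\medskip
\noindent\emph{Region $s \geqslant 1$.} The function $S$ decreases from
$+\infty$ to $-\infty$ on each of the intervals $(0,x_1)$ and
$(x_1,x_2)$. Define $t(z) \in (0,x_1)$ by
\begin{equation}\label{t_def}
\tilde{W} = \gamma S(\gamma t) \;,
\end{equation}
taking $\gamma t$ in the same interval as $\gamma\tau$. At the first
zero of $\tilde\chi$ we put $\gamma t = x_1$. The function $t(z)$ is of
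class $C^1$, since $1/S$ has a simple zero at $x_1$.

We have $\tilde{W} = \gamma S(\gamma\tau) + 3(s - 1)/(2\tau)$. Hence
$t \leqslant \tau$, with equality at $z_2$. Equation \eqref{t_def} can
be written as
\[
\frac{3}{2} \left( h - \frac{1}{t} \right)
= \gamma \, [R(\gamma\tau) - R(\gamma t)] \geqslant 0 \;.
\]
So $h \geqslant 1/t$, and $\Delta = U - 3/(4t^2)$ is non-negative.

From \eqref{W_eq} we get $t' = 1 - t^2\Delta/\Pi(\gamma t)$. The
difference $w = W - S(t)$ then obeys
\begin{equation}\label{w_eq}
w' + [W + S(t)]\,w
= \Delta \left[ 1 - \frac{\Pi(t)}{\Pi(\gamma t)} \right] \geqslant 0 \;,
\end{equation}
where \eqref{ineq_Pi} was used. Since $w(z_2) = D(z_2) > 0$, the product
\begin{equation}\label{product}
w(z) \exp \int_{z_2}^z [W + S(t)]\,dz
\end{equation}
is positive and non-decreasing on $[z_2,\ell)$.

In particular, $S(t) < W = -1/(\ell - z) + O(1)$ near $\ell$. This
forces $t \rightarrow x_1$ and $\tilde\chi(\ell) = 0$. As before,
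\[
S(t) = \tilde{W} + O(1) = -\frac{1}{\ell - z} + O(1) \;.
\]
Then $w$ is bounded and the product \eqref{product} tends to zero. This
contradiction proves the lemma.

\subsection*{Counting the modes}

The $n$-th Dirichlet eigenfunction of \eqref{chi_eq} divides $[0,L]$
into $n$ nodal intervals. Take two adjacent ones, with the common end
$z_*$. Convexity of $u$ is preserved by reflection and rescaling of
$z$. So the lemma applies to both intervals, with $z_*$ as the origin
and $1/m_n$ as the unit of length.

It follows that the solution with $k = \gamma m_n$, $\chi(z_*) = 1$ and
$\chi'(z_*) = 0$ has at least two zeros inside each of the two
intervals. Its pieces between four successive zeros, continued by zero,
are \emph{three} trial functions. For each of them the Rayleigh
quotient
\begin{equation}\label{Rayleigh}
\frac{\int u^3 \chi'^2 \, dz}{\int u^3 \chi^2 \, dz}
\end{equation}
is equal to $\gamma^2 m_n^2$.

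Let $n \geqslant 2$, and group the nodal intervals into
$\lfloor n/2 \rfloor$ adjacent pairs. If $n$ is odd, the eigenfunction
on the remaining interval gives one more trial function, with the
quotient $m_n^2$. We obtain $N = \lfloor 3n/2 \rfloor$ functions whose
supports do not overlap. The min-max principle gives
$m_N \leqslant \gamma m_n$.

If equality held, a non-zero combination of these functions orthogonal
to the first $N-1$ eigenfunctions would itself be an eigenfunction.
This is impossible, because all the trial functions vanish on an open
interval next to an end of a pair. Thus $m_N < \gamma m_n$. Since the
eigenvalues are simple, \eqref{main} follows.

\section{Discussions of the results}
\label{sec:4}

First we note that the masses depend continuously on $u$. If
$|\ln(\hat{u}/u)| \leqslant \eta$ on $[0,L]$, then \eqref{Rayleigh} and
the min-max principle give $|\ln(\hat{m}_n/m_n)| \leqslant 3\eta$. Any
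positive continuous convex function is a uniform limit of positive
polynomials with $u'' > 0$. One can take its Bernstein polynomials and
add a small multiple of $z^2$. Therefore the non-strict bound
$m_p \leqslant \gamma m_n$ also holds when branes of positive tension
are placed \emph{inside} the bulk.

Such branes provide the extremal configurations. Consider a chain of
AdS slices, as in the multi-brane solutions of \cite{HSTT,KMPR}. Divide
$[0,L]$ into segments of lengths $\ell_1, \ldots, \ell_K$. Let $u$ be
continuous and, on the $i$-th segment, proportional to a shifted
coordinate $r \in [\delta, \delta + \ell_i]$, where $\delta > 0$. At
each junction $h$ jumps upwards from $1/(\delta + \ell_i)$ to
$1/\delta$, so $u$ is convex.

On one segment the solution of \eqref{chi_eq} with the initial data
$\chi_0$, $\chi_0'$ satisfies
\begin{equation}\label{Volterra}
\chi(r) = \chi_0 + \frac{\delta\chi_0'}{2}
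\left( 1 - \frac{\delta^2}{r^2} \right)
- \frac{k^2}{2} \int_\delta^r \! d\rho
\left( \rho - \frac{\rho^3}{r^2} \right) \chi(\rho) \;.
\end{equation}
Let $\delta \rightarrow 0$. Suppose that $\delta\chi_0'$ stays bounded
and that $\chi_0 + \delta\chi_0'/2 \rightarrow A$. The kernel in
\eqref{Volterra} is bounded. By Gronwall's inequality and dominated
convergence, $\chi(r)$ tends to the solution $2AJ_1(kr)/(kr)$ of the
limiting equation for $r>0$. The derivative at the far end of the
segment remains bounded, since
$r^3\chi' = \delta^3\chi_0' - k^2 \int_\delta^r \rho^3\chi\,d\rho$.

Starting from $\chi(0) = 0$, $\chi'(0) = 2/\delta$ and passing through
the segments one by one, we find
\begin{equation}\label{chain}
\chi(L) \rightarrow \prod_{i=1}^K \frac{2J_1(k\ell_i)}{k\ell_i} \;,
\end{equation}
uniformly on compact sets of complex $k$. By Hurwitz's theorem, the
masses tend to the numbers $x_j/\ell_i$, counted with multiplicity. The
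limiting spectrum is the union of $K$ RS towers. If the chain is
preceded by a flat segment of length $\pi$, we start from
$\chi'(0) = 1$. The product \eqref{chain} then acquires the factor
$\sin(\pi k)/k$, which adds the masses $1, 2, 3, \ldots$

Now let $n < p \leqslant 3n/2$. For $n$ segments of unit length,
\begin{equation}\label{extremal}
m_1, \ldots, m_n \rightarrow x_1 \;, \qquad
m_{n+1}, \ldots, m_{2n} \rightarrow x_2 \;,
\end{equation}
so $m_p/m_n \rightarrow \gamma$. For $p$ segments of unit length,
$m_p/m_n \rightarrow 1$. After smoothing and rescaling of $z$, both
limits are approached by positive polynomials on $[0,1]$ with
$u'' > 0$. These form a convex set, on which $m_p/m_n$ is continuous.
So the ratio takes every value in $(1,\gamma)$, and property (ii) is
proved. By \eqref{scalar}, one bulk scalar field is enough to realize
each value. The chains and their approximations have increasing $u$.
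Therefore the range remains the same if we require $\Lambda_1 > 0$ and
$\Lambda_2 < 0$, as in the RS model.

To prove (iii) for $n \geqslant 2$, take $\lfloor n/2 \rfloor$ segments
of length $x_2$, preceded by the flat segment if $n$ is odd. In the
limit, exactly $n$ masses are less than or equal to 1, and exactly
$\lfloor 3n/2 \rfloor$ masses are less than $x_4/x_2$. Hence
\begin{equation}\label{beyond}
\frac{m_{\lfloor 3n/2 \rfloor + 1}}{m_n} \rightarrow
\frac{x_4}{x_2} \simeq 1.899 > \gamma \;,
\end{equation}
and the inequality survives smoothing. For $n=1$ the flat orbifold
gives $m_2/m_1 = 2$.

These examples explain why the factor 2 in \eqref{old_bound} is lost
above the first level. For a general non-negative potential it is
approached by $n$ equal flat wells separated by high barriers. In
gravity a barrier is made of matter with $\varepsilon + P > 0$, which
increases $\sigma_y$. The geometry therefore cannot be flat on both
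sides of it. All the wells but one are warped, and in the limit of high
barriers the flat value 2 is replaced by the RS value $x_2/x_1$.

The bound can be tested without knowing $\bar{M}_5$, $\kappa$, $r_c$ or
$C$. Suppose that two KK gravitons with masses $M < M'$ are found. The
heavier one has the level number $n \geqslant 2$, whether or not some
lighter states were missed. So there must be another KK graviton with a
mass between $M'$ and $1.831\,M'$. The bound does not ensure that this
state is visible, since it gives no information on the couplings to the
brane fields. A spectrum which violates \eqref{main} requires either a
violation of the null energy condition or a departure from the
framework of Section~\ref{sec:2}, for instance, curvature terms on the
branes or more extra dimensions.

\section{Conclusions}

We have considered the two-brane scenario with the most general warp
function $\sigma(y)$ allowed by the null energy condition. The additive
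constant in $\sigma(y)$ fixes only the overall scale of the graviton
tower. The shape of $\sigma(y)$ changes the mass ratios, but only
within definite limits. For $n < p \leqslant 3n/2$ the set of possible
values of $m_p/m_n$ is exactly the interval $(1, x_2/x_1)$. Together
with the known result for $m_2/m_1$, this gives the optimal bound for
every pair of neighboring levels: it is 2 for the first pair, and
$x_2/x_1 \simeq 1.831$ for all the others.

For $p > 3n/2$ the constant $x_2/x_1$ is exceeded. If $p$ is a multiple
of $n$, the optimal constant is $p/n$, by the theorem of \cite{AB} and
the example of the flat orbifold. For the other pairs with $p > 3n/2$
we have not determined it.

\end{document}
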